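\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Cc{\widehat{\C}}
\def\ol{\overline}
\def\sm{\setminus}
\def\U{\mathcal{U}}
\def\En{\mathcal{E}}
\def\G{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\remark{\par\medskip\noindent{\sc Remark. }}

\title[The Threshold for Virtual Immediate Basins]{The Threshold for
Virtual Immediate Basins to Force an Asymptotic Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D05, 37F10, 30C55, 49M15}
\keywords{Newton map, virtual immediate basin, Baker domain, asymptotic
value, univalent function}

\begin{document}

\begin{abstract}
Let $f$ be an entire function whose Newton map has an invariant Baker
domain. Buff and R\"uckert proved that $0$ is an asymptotic value of $f$
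if the domain is parabolic, or hyperbolic with a sufficiently large
constant $h$. Bergweiler, Drasin and Langley showed that some
restriction is necessary.

We identify the exact threshold $H$ as the value of an extremal problem
for univalent functions, and we prove that $0.698<H\le 3/4$. If $h>H$,
then $f$ tends to $0$ exponentially along every orbit in the domain.
Conversely, every $h\le H$ occurs for an entire function without finite
asymptotic values. For domains in which the Newton map is asymptotically
linear, we find the threshold explicitly.
\end{abstract}

\maketitle

\section{Introduction}
The roots of an entire function $f:\C\to\C$ are the finite fixed points
of its {\em Newton map}
\[
    N_f(z)=z-\frac{f(z)}{f'(z)}\;,
\]
and each of them attracts an open set of starting values. If $f$ is
transcendental, there may also be a {\em virtual immediate basin}, an
invariant domain $V$ in which the orbits tend to $\infty$. Douady asked
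whether $0$ must then be an asymptotic value of $f$.

The answer depends on the space of orbits in $V$. This is a cylinder,
either of infinite modulus ($V$ is {\em parabolic}) or of finite modulus
$2h$ ($V$ is {\em hyperbolic with constant $h$}). Buff and R\"uckert
\cite[Theorem 6.1]{BR} gave a positive answer for parabolic $V$, and for
hyperbolic $V$ when $h$ exceeds an unspecified absolute constant.
Bergweiler, Drasin and Langley \cite{BDL} constructed counterexamples of
every order in $(1/2,1)$, in which $N_f(z)\sim -pz$ on a spiralling
region, for an integer $p\ge 24$. Later, Bara\'nski, Fagella, Jarque and
Karpi\'nska \cite{BFJK} proved that all Fatou components of Newton maps
are simply connected, so that every invariant Baker domain of $N_f$ is a
virtual immediate basin. As far as we know, it has remained open for
which values of $h$ Douady's question has a positive answer.

In this paper, we show that these values form an open half-line
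$(H,\infty)$, where $H$ is given by an extremal problem that involves
neither entire functions nor iteration, and that
\[
    0.698<H\le 0.75\;.
\]
For $h>H$, we obtain more than an asymptotic value: $f$ decays
exponentially along {\em all} orbits in $V$. For each $h\le H$,
including $h=H$, we construct a counterexample whose constant is exactly
$h$.

We have not determined $H$ in closed form. Our lower bound is an
explicit number $H_0\approx0.6987$ that comes from logarithmic spirals.
We conjecture that $H=H_0$, and we prove that $H_0$ is the exact
threshold among the basins in which $N_f(z)/z$ has a finite limit other
than $1$ along orbits.

\medskip
Section \ref{Sec_Threshold} contains the definitions and the statement
of the main theorem. The case $h>H$ is treated in Section
\ref{Sec_Above}. In Sections \ref{Sec_Size} and \ref{Sec_Cuts} we
estimate $H$. The idea there is to replace the pointwise distortion
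estimate of \cite{BR} by an estimate in the mean, which can be expressed
through logarithmic energies. The counterexamples are constructed in
Section \ref{Sec_Examples}, and Section \ref{Sec_Linear} deals with the
asymptotically linear case.

\section{Virtual Immediate Basins and Univalent Functions}
\label{Sec_Threshold}
Throughout, we write $w=x+iy$ and $S_h:=\{w\in\C:|y|<h\}$. A {\em right
end} of a horizontal strip is its intersection with a half-plane
$\{x>x_0\}$.

We use the terminology of \cite{MS,BR}. If $N_f$ is transcendental, its
virtual immediate basins are its invariant Baker domains; if it is
rational, they are the immediate parabolic basins at $\infty$. We need
the following result of Cowen \cite[Theorem 3.2]{Cowen}, in the form
given in \cite[Section 2]{BR}.

\begin{theorem}[Cowen]
\label{Thm_Cowen}
For every virtual immediate basin $V$ of $N_f$, there are a domain
$A\subset V$ with $N_f(A)\subset A$ and a holomorphic map
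$\phi:V\to\Omega$, where $\Omega$ is $\C$, an upper or lower half-plane,
or a strip $S_h$, with the following properties. The map $\phi$ is
univalent on $A$ and satisfies $\phi\circ N_f=\phi+1$. Every compact
subset of $V$ is mapped into $A$ by an iterate of $N_f$, and every
compact subset of $\Omega$ is mapped into $\phi(A)$ by an iterate of
$w\mapsto w+1$. \qed
\end{theorem}

The basin is {\em hyperbolic with constant $h$} if $\Omega=S_h$, and
{\em parabolic} otherwise. For a univalent function $\psi$, we set
\[
    Q_\psi(w):=\frac{\psi'(w)}{\psi(w+1)-\psi(w)}\;.
\]
If $\psi=(\phi|_A)^{-1}$, then $N_f(\psi(w))=\psi(w+1)$. As observed in
\cite{BR}, this says that
\begin{equation}
\label{Eqn_Basic}
    (\log f\circ\psi)'=-Q_\psi\;.
\end{equation}

Let $\U_h$ be the set of univalent functions $\psi:S_h\to\C$. Since
$Q_\psi$ does not change when $\psi$ is followed by an affine map,
Koebe's theorems show that the family $\{Q_\psi:\psi\in\U_h\}$ is compact
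for locally uniform convergence. It is also invariant under real
translations.

\begin{definition}[Threshold]
We call $\psi\in\U_h$ {\em exceptional} if
\[
    \Re\int_0^X Q_\psi(x)\,dx\le 0\quad\text{for all }X\ge0\;.
\]
The {\em threshold} $H$ is the supremum of all $h$ for which $\U_h$
contains an exceptional function.
\end{definition}

For example, let $\Re a>0$. The function $\psi(w)=e^{aw}$ is univalent on
$S_h$ for $h=\pi\Re(1/a)$, and $Q_\psi=a/(e^a-1)$ is constant. Hence
$H\ge H_0$, where
\begin{equation}
\label{Eqn_H0}
    H_0:=\max\left\{\pi\Re\frac1a\;:\;\Re a>0,\ \Re\frac{a}{e^a-1}\le0\right\}.
\end{equation}
The maximum exists because $a/(e^a-1)\to1$ as $a\to0$. The point
$a=2.65+2.213\,i$ is admissible, since
\[
    2.65\,(\cos 2.213-e^{-2.65})+2.213\sin 2.213=-0.002\ldots<0\;,
\]
and it gives $H_0>0.698$. The spirals in \cite{BDL}, which suggested this
example, correspond to $a=\log p+i\pi$, where $\pi\Re(1/a)<1/2$.

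\begin{theorem}[Main Theorem]
\label{Thm_Main}
The threshold has the following properties.
\begin{enumerate}
\item Let $V$ be a virtual immediate basin of the Newton map of an entire
function $f$. If $V$ is parabolic, or hyperbolic with constant $h>H$,
then $f\to0$ along a path that tends to $\infty$ in $V$. Moreover, there
is $c>0$ such that $f(N_f^{\circ n}(z))=O(e^{-cn})$, locally uniformly
for $z\in V$.
\item We have $0.698<H_0\le H\le 3/4$.
\item For every $h\in(0,H]$, there is an entire function without finite
asymptotic values whose Newton map has a hyperbolic virtual immediate
basin with constant $h$.
\end{enumerate}
\end{theorem}

The proof of (2) does not depend on the other two parts, so we may use
from now on that $H$ is finite.

\section{An Asymptotic Value above the Threshold}
\label{Sec_Above}

\begin{lemma}[Dichotomy]
\label{Lem_Dichotomy}
The class $\U_H$ contains an exceptional function. If $h>H$, there is
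$L>0$ such that $\Re\int_0^LQ_\psi\,dx\ge2$ for all $\psi\in\U_h$.
\end{lemma}
\begin{proof}
Take exceptional functions $\psi_n\in\U_{h_n}$ with $h_n\to H$,
normalized by $\psi_n(0)=0$ and $\psi_n'(0)=1$. A subsequence converges
to an exceptional function in $\U_H$.

If $h>H$, every $\psi\in\U_h$ satisfies $\Re\int_0^XQ_\psi\,dx>0$ for
some $X>0$. By compactness, there are $\delta>0$ and finitely many
lengths $X_1,\dots,X_m>0$ such that every $\psi\in\U_h$ satisfies
$\Re\int_0^{X_j}Q_\psi\,dx\ge\delta$ for some $j$. Applying this to
successive translates of $\psi$, we divide $[0,L]$ into intervals of
length at most $\max X_j$. All but the last contribute at least $\delta$
to the integral, and the contribution of the last is uniformly bounded.
So any sufficiently large $L$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}(1)]
Let $\psi=(\phi|_A)^{-1}$ as above. There are $h'>H$ and $y_0\in\R$ with
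$\ol{S_{h'}}+iy_0\subset\Omega$, and $\phi(A)$ contains a right end of
every closed horizontal strip in $\Omega$. As $u\to+\infty$, every limit
of the functions $Q_\psi(\,\cdot+u+iy_0)$ on $S_{h'}$ has the form
$Q_{\tilde\psi}$ with $\tilde\psi\in\U_{h'}$. By Lemma
\ref{Lem_Dichotomy},
\[
    \Re\int_u^{u+L}Q_\psi(x+iy_0)\,dx\ge1
\]
for all large $u$. Since $Q_\psi$ is bounded on a right end of every
closed horizontal strip in $\Omega$, equation \eqref{Eqn_Basic} gives
$f(\psi(w))=O(e^{-x/L})$ on these ends. On a compact subset of $V$, we
have $N_f^{\circ n}=\psi(\phi+n)$ for large $n$. This proves the estimate
along orbits.

The path $x\mapsto\psi(x+iy_0)$ tends to $\infty$. Indeed, a finite
accumulation point would be a root of $f$, and $V$ does not meet the
basin of any root.
\end{proof}

\section{The Size of the Threshold}
\label{Sec_Size}
For a compactly supported real measure $\mu$ on $\C$, let
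\[
    \En(\mu):=\iint\log\frac1{|w-w'|}\,d\mu(w)\,d\mu(w')\;.
\]
All our measures will have total mass $0$, and the integral will converge
absolutely. In this situation $\En(\mu)\ge0$
\cite[Lemma I.1.8]{SaffTotik}.

Given $h>0$, let $\nu_1:=\frac12(\delta_h+\delta_{-h})$ and let $\nu_2$
be the uniform probability measure on $[-h,h]$. For real even functions
$\varphi_1,\varphi_2\in C_c^\infty(\R)$ and $u\in\R$, we consider the
measure
\begin{equation}
\label{Eqn_Mu}
    \mu_u:=\varphi_1'(x-u)\,dx\,d\nu_1(y)+\varphi_2'(x-u)\,dx\,d\nu_2(y)
\end{equation}
on $\ol{S_h}$. We write $\hat\varphi(\xi)=\int\varphi(x)e^{-i\xi x}dx$
and abbreviate $\zeta:=h\xi$. The bounds on $p$ in the next lemma are an
averaged form of the Grunsky inequalities.

\begin{lemma}[Mean Energy]
\label{Lem_Energy}
Let $0<h<h'$, $\psi\in\U_{h'}$ and $X_n\to\infty$. After passing to a
subsequence, the limits
\[
    J:=\lim\frac1{X_n}\Re\int_0^{X_n}Q_\psi\,dx
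    \quad\text{and}\quad
    \alpha:=\lim\frac{\log|\psi'(X_n)|}{X_n}
\]
exist, and there is a measurable function $p$ on $(0,\infty)$ with
$0\le p(\xi)\le2/\sinh2\zeta$ such that
\begin{equation}
\label{Eqn_J}
    J=\frac{\pi/2h}{\sinh(\pi/2h)}+\int_0^\infty p(\xi)\sin\xi\,d\xi-\frac\alpha2\;.
\end{equation}
Moreover, for all $\varphi_1,\varphi_2$ as above, the means
$\frac1{X_n}\int_0^{X_n}\En(\psi_*\mu_u)\,du$ converge to
\begin{equation}
\label{Eqn_Energy}
    \int_0^\infty\xi\left[p(\xi)\Bigl(\hat\varphi_1\cosh\zeta+
    \hat\varphi_2\frac{\sinh\zeta}{\zeta}\Bigr)^2
    +\hat\varphi_2^{\,2}\,\frac{\zeta-\tanh\zeta}{\zeta^2}\right]d\xi\;.
\end{equation}
\end{lemma}
\begin{proof}
The functions $Q_\psi$ and $\psi''/\psi'$ are bounded on $\R$, so we may
assume that $J$ and $\alpha$ exist. Consider the symmetric holomorphic
function
\[
    \Gamma(w,w'):=\log\frac{\psi(w)-\psi(w')}{w-w'}
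    -\frac12\log\psi'(w)-\frac12\log\psi'(w')
\]
on $S_{h'}\times S_{h'}$ that vanishes on the diagonal. By Koebe's
theorems, its translates $\Gamma(w+u,w'+u)$, $u\in\R$, are locally
uniformly bounded, and $\Re\Gamma=O(1+|w-w'|)$ on
$\ol{S_h}\times\ol{S_h}$. Along a subsequence, the means of the
translates over $u\in[0,X_n]$ converge locally uniformly. The limit is
holomorphic and invariant under real translations, so it depends only on
$w-w'$. Its real part is $k(w-w')$, where $k$ is an even harmonic function
on $S_{2h'}$ of at most linear growth on $\ol{S_{2h}}$. Averaging
$\partial\Gamma/\partial w'$ over the points $(u+1,u)$ gives
\begin{equation}
\label{Eqn_Jk}
    J=1+k'(1)-\alpha/2\;,
\end{equation}
where derivatives of $k$ are taken along $\R$.

Let $\pi\kappa$ be the Fourier transform of the tempered distribution
$k''|_\R$. Since $k$ is harmonic, the Fourier transform of
$x\mapsto\frac12(k(x+iy)+k(x-iy))$ is that of $k|_\R$ multiplied by
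$\cosh\xi y$. For a measure $\mu$ of mass $0$ on $\ol{S_h}$, the mean
energy of the $\psi$-images of its translates tends to
$\En(\mu)-\iint k(w-w')\,d\mu\,d\mu$. Suppose that
$\mu=\sum_j\varphi_j'(x)\,dx\,d\rho_j(y)$, where the
$\varphi_j\in C_c^\infty(\R)$ are real and the real measures $\rho_j$ on
$[-h,h]$ are all even or all odd. Then only the part of $k$ that is even
in $y$ contributes. With $\rho_\xi:=\sum_j\hat\varphi_j(\xi)\rho_j$,
Parseval's formula turns the limit into
\begin{equation}
\label{Eqn_Parseval}
    \frac12\int_\R\iint\Bigl(|\xi|e^{-|\xi||y-y'|}
    +\kappa(\xi)\cosh\xi(y-y')\Bigr)\,d\rho_\xi(y)\,d\ol{\rho_\xi}(y')\,d\xi\;,
\end{equation}
to be read as a distributional pairing.

This expression is non-negative. Take a single term, with
$\rho_1=\frac12(\delta_h\pm\delta_{-h})$. By the Bochner--Schwartz
theorem,
\[
    |\xi|e^{-|\zeta|}\cosh\zeta+\kappa\cosh^2\zeta
    \quad\text{and}\quad
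    |\xi|e^{-|\zeta|}\sinh|\zeta|-\kappa\sinh^2\zeta
\]
are non-negative measures. Thus $\kappa$ is an even measure, and on
$(0,\infty)$ it has a density $\xi\,(p(\xi)+\tanh\zeta-1)$ with
$0\le p\le\coth\zeta-\tanh\zeta=2/\sinh2\zeta$. This density is
integrable. An atom of $\kappa$ at $0$ would therefore make $k$ grow
quadratically, so there is none. It follows that
\[
    k'(1)=\int_0^1k''(x)\,dx=\int_0^\infty(p(\xi)+\tanh\zeta-1)\sin\xi\,d\xi\;.
\]
Now \eqref{Eqn_J} follows from \eqref{Eqn_Jk} and
\[
    \int_0^\infty(1-\tanh h\xi)\sin\xi\,d\xi
    =\sum_{j\ge1}\frac{2(-1)^{j-1}}{1+4j^2h^2}
    =1-\frac{\pi/2h}{\sinh(\pi/2h)}\;.
\]

Finally, let $\rho_\xi=\hat\varphi_1\nu_1+\hat\varphi_2\nu_2$ with even
$\varphi_j$, and let
$B:=\hat\varphi_1\cosh\zeta+\hat\varphi_2\sinh\zeta/\zeta$. For $\xi>0$,
direct integration gives $\iint\cosh\xi(y-y')\,d\rho_\xi d\rho_\xi=B^2$
and
\[
    \iint e^{-\xi|y-y'|}\,d\rho_\xi\,d\rho_\xi
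    =(1-\tanh\zeta)B^2+\hat\varphi_2^{\,2}\,\frac{\zeta-\tanh\zeta}{\zeta^2}\;.
\]
Hence \eqref{Eqn_Parseval} equals \eqref{Eqn_Energy}.
\end{proof}

To prove that $J>0$, we have to show that $p$ is large whenever $\alpha$
is large. We will do so by estimating the energy from below, one level
curve of $|\psi|$ at a time. For the rest of this section and in the next
one, we fix
\[
    h:=\frac34\,,\quad C_0:=0.0405\,,\quad t:=1-\frac{\xi^2}9\,,\quad
    G:=(1-t)\cosh\zeta+t\,\frac{\sinh\zeta}\zeta\;.
\]
A {\em cut} $\gamma$ is a finite union of oriented smooth arcs in
$\ol{S_h}$, with endpoints on $\partial S_h$, such that
$\int_\gamma dy=2h$. We denote its total length by $L(\gamma)$ and set
\[
    E_1(\xi):=\frac1{2h}\int_\gamma d\bigl(ye^{i\xi x}\bigr)\;,\qquad
    E_2(\xi):=\frac1{2h}\int_\gamma e^{i\xi x}\,dy\;,
\]
\[
    \G(\gamma):=\frac1\pi\int_0^3\frac{\sin\xi}{\xi\,G^2}\,
    \bigl|(1-t)E_1+tE_2\bigr|^2\,d\xi\;.
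\]
The following two lemmas are proved in Section \ref{Sec_Cuts}.

\begin{lemma}[Two Integrals]
\label{Lem_Integrals}
We have
\begin{align*}
    I_1&:=\int_0^3\frac{\xi}{\sin\xi}\,t^8G^2\,d\xi<1.148\;,\\
    I_2&:=\int_0^3\sin\xi\,\frac{\zeta-\tanh\zeta}{\zeta^2}\,\frac{t^2}{G^2}\,d\xi<0.1308\;.
\end{align*}
\end{lemma}

\begin{lemma}[Cut Inequality]
\label{Lem_Cut}
There is $\delta>0$ such that every cut $\gamma$ with
$C_0L(\gamma)^2\le\frac12$ satisfies
$\G(\gamma)+C_0L(\gamma)^2\ge\frac12+\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm_Main}(2)]
Only the upper bound remains to be shown. Let $h'>h=3/4$ and
$\psi\in\U_{h'}$, and apply Lemma \ref{Lem_Energy}. We prove that $J>0$,
so that $\psi$ is not exceptional.

Define real even functions $\varphi_1^*,\varphi_2^*$ by
\[
    \bigl(\hat\varphi_1^*,\hat\varphi_2^*\bigr)
    =\frac1G\sqrt{\frac{\sin\xi}{\xi}}\;(1-t,\,t)\quad\text{for }|\xi|\le3\;,
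\]
and $\hat\varphi_j^*=0$ elsewhere. For this pair, \eqref{Eqn_Energy}
equals $\int_0^3p\sin\xi\,d\xi+I_2$. Approximate $\varphi_j^*$ in the
Sobolev space $W^{1,2}(\R)$ by real even functions
$\varphi_j\in C_c^\infty(\R)$. The expression \eqref{Eqn_Energy} is
continuous in this norm. Moreover, $E_j(\xi)=O(1+\xi)$ uniformly for cuts
of bounded length. If the approximation is close enough, Lemma
\ref{Lem_Cut} therefore gives
\begin{equation}
\label{Eqn_AllCuts}
    \frac1\pi\int_0^\infty|\hat\varphi_1E_1+\hat\varphi_2E_2|^2\,d\xi
    \ge\frac12-C_0L(\gamma)^2
\end{equation}
for all cuts; for long cuts, the right hand side is negative. Let the
supports of the $\varphi_j$ lie in $(-R,R)$.

After adding a constant to $\psi$, we may assume that it omits $0$. Set
$s:=\log|\psi|$. By Koebe's one quarter theorem,
$|\nabla s|=|\psi'/\psi|$ is bounded on $\ol{S_h}$. In particular,
$s(X_n)\ge\alpha X_n-o(X_n)$. Hence there is a (possibly empty) interval
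$\mathcal C_n$ of length at least $\alpha X_n-o(X_n)$ such that for
$c\in\mathcal C_n$, we have $s<c$ on $\ol{S_h}\cap\{|x|\le R\}$ and $s>c$
on $\ol{S_h}\cap\{|x-X_n|\le R\}$. For almost every $c\in\mathcal C_n$,
the level set $\{s=c\}$ in the rectangle $[0,X_n]\times[-h,h]$, oriented
as the boundary of $\{s<c\}$, is a cut $\gamma_c$.

Since $\psi$ maps $\gamma_c$ injectively into a circle around $0$, we have
$\int_{\gamma_c}|\nabla s|\,|dw|\le2\pi$. Ahlfors' length--area argument
now gives
\begin{equation}
\label{Eqn_LengthArea}
    \int_{\mathcal C_n}L(\gamma_c)^2\,dc
    \le2\pi\int_{\mathcal C_n}\int_{\gamma_c}\frac{|dw|}{|\nabla s|}\,dc
    \le4\pi hX_n=3\pi X_n\;.
\end{equation}

Let $m:=\psi_*\mu_u$ and let $m^\circ$ be its average under the rotations
around $0$. The potential of $m^\circ$ is radial, so
$\En(m)=\En(m^\circ)+\En(m-m^\circ)$. Consequently,
\[
    \En(\psi_*\mu_u)\ge\En(m^\circ)
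    =-\iint\max\bigl(s(w),s(w')\bigr)\,d\mu_u\,d\mu_u
    =\int_\R\mu_u(\{s<c\})^2\,dc\;.
\]
For $u\in[0,X_n]$ and almost every $c\in\mathcal C_n$, Stokes' theorem
yields
\[
    \mu_u(\{s<c\})=\frac1{2h}\int_{\gamma_c}
    \Bigl(d\bigl(y\,\varphi_1(x-u)\bigr)+\varphi_2(x-u)\,dy\Bigr)\;.
\]
The right hand side vanishes for $u\notin[0,X_n]$. By Plancherel's
theorem, the integral of its square with respect to $u$ is the left hand
side of \eqref{Eqn_AllCuts} for the cut $\gamma_c$. Integrating over
$c\in\mathcal C_n$ and using \eqref{Eqn_LengthArea}, we obtain
\[
    \lim\frac1{X_n}\int_0^{X_n}\En(\psi_*\mu_u)\,du\ge\frac\alpha2-3\pi C_0\;.
\]
Letting $\varphi_j\to\varphi_j^*$, we conclude that
\[
    \int_0^3p(\xi)\sin\xi\,d\xi-\frac\alpha2\ge-I_2-3\pi C_0\;.
\]
On the remaining range, the bounds on $p$ give
\begin{align*}
    \int_3^\infty p(\xi)\sin\xi\,d\xi
    &\ge-\frac4{1-e^{-3\pi}}\int_\pi^\infty\max(-\sin\xi,0)\,e^{-3\xi/2}\,d\xi\\
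    &=-\frac{16}{13\,(1-e^{-3\pi})(e^{3\pi/2}-1)}>-0.01116\;.
\end{align*}
Since $\frac{2\pi/3}{\sinh(2\pi/3)}>0.52376$ and $3\pi C_0<0.38171$,
equation \eqref{Eqn_J} and Lemma \ref{Lem_Integrals} show that
\[
    J>0.52376-0.01116-0.1308-0.38171>0\;.\qedhere
\]
\end{proof}

\section{The Cut Inequality}
\label{Sec_Cuts}

\begin{proof}[Proof of Lemma \ref{Lem_Integrals}]
Denote the two integrands by $F_1$ and $F_2$. They are even and vanish at
$\pm3$. Up to $10^{-5}$, they take the following values.
\[
\begin{array}{c|cccccc}
4\xi&0&1&2&3&4&5\\ \hline
F_1&1&.96711&.87449&.73824&.57940&.41845\\
F_2&0&.01486&.05105&.08869&.10852&.10270\\[2mm]
4\xi&6&7&8&9&10&11\\ \hline
F_1&.27199&.15215&.06714&.01964&.00255&.00004\\
F_2&.07747&.04667&.02206&.00779&.00182&.00019
\end{array}
\]
So the trapezoidal sums with step $1/4$ are less than $1.1479$ and
$0.1305$. Poisson summation and a shift of the contour bound the error of
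these sums by
\[
    \int\frac{|F_j(\xi)|}{e^{8\pi\Im\xi}-1}\,|d\xi|\;,
\]
taken over the top and the vertical sides of any rectangle
$[-3,3]\times[0,\eta]$ on which $F_j$ is holomorphic. Note that $G$ is a
power series in $r=\xi^2/9$ with positive coefficients,
\[
    G=1+0.84375\,r+(1.901\ldots)\,r^2+(0.880\ldots)\,r^3+\cdots\;.
\]

For $F_1$, take $\eta=1$. Then $|G|<6$ and $|\sin\xi|\ge\sinh\Im\xi$. We
have $|t|\le10/9$ on the top and $|t|\le0.68\Im\xi$ on the sides. Thus
$|F_1|<250$ on the top and $|F_1|\le6(\Im\xi)^7$ on the sides, and the
error is less than $10^{-6}$.

For $F_2$, take $\eta=1/2$. The terms of $G$ of degree at least $4$ in $r$
have total modulus less than $0.2$. For $j=1,2,3$, the power $r^j$ can
have negative real part only if $|\xi|<1/(2\sin\frac\pi{4j})$. Hence
\[
    \Re G>1-0.05-0.07-0.07-0.2>0.6\;.
\]
With $a_j=(j-\frac12)\pi$, we also have
\[
    \left|\frac{\zeta-\tanh\zeta}{\zeta^2}\right|
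    =\Bigl|\sum_{j\ge1}\frac{2\zeta}{a_j^2(\zeta^2+a_j^2)}\Bigr|
    \le\frac1{\pi/2-3/8}<0.84\;.
\]
It follows that $|F_2|<3$ on the top and $|F_2|\le0.6(\Im\xi)^2$ on the
sides. The error is less than $2.5\cdot10^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Cut}]
Let $L=L(\gamma)$ and $\sigma:=L^2/4-h^2$. By assumption, $L<3.52<6h$ and
$\sigma<2.53$. So exactly one arc $\gamma_0$ of $\gamma$ crosses the
strip, and it runs upwards. Since $\G$ is invariant under real
translations, we may assume that the endpoints of $\gamma_0$ are
$\pm(q+ih)$ with $q\in\R$.

Set $M:=\frac2\pi\int_0^3t^4\,d\xi=\frac{256}{105\pi}>0.776$ and
\begin{align*}
    g_1(x)&:=\frac2\pi\int_0^3t^4(1-t)(1-\cos\xi x)\,d\xi\;,\\
    g_2(x)&:=\frac2\pi\int_0^3t^5(1-\cos\xi x)\,d\xi\;,\\
    D(\gamma)&:=\frac1{2h}\int_\gamma\Bigl(d\bigl(y\,g_1(x)\bigr)+g_2(x)\,dy\Bigr)\;.
\end{align*}
Then $M-D(\gamma)=\frac2\pi\Re\int_0^3t^4\bigl((1-t)E_1+tE_2\bigr)d\xi$.
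By the Cauchy--Schwarz inequality and Lemma \ref{Lem_Integrals},
\begin{equation}
\label{Eqn_CS}
    \bigl(M-D(\gamma)\bigr)^2\le\frac{4I_1}\pi\,\G(\gamma)\le1.462\,\G(\gamma)\;.
\end{equation}
We claim that
\begin{equation}
\label{Eqn_D}
    D(\gamma)\le0.165\,\sigma+0.0031\,\sigma^3\;.
\end{equation}
This implies the lemma. Indeed, the right hand side of \eqref{Eqn_D} is
less than $0.776$, and $\frac12-C_0L^2=0.408875-0.162\,\sigma$. So
\eqref{Eqn_CS} gives
\[
    1.462\,\Bigl(\G(\gamma)+C_0L^2-\frac12\Bigr)
    \ge0.0044-0.0193\,\sigma+0.0272\,\sigma^2-0.0049\,\sigma^3\;.
\]
On $[0,1]$, this polynomial is at least
$0.0044-0.0193\,\sigma+0.0223\,\sigma^2$, which has negative
discriminant. On $[1,2.53]$ it is positive because
$0.0272\,\sigma-0.0049\,\sigma^2\ge0.0223$ there.

\medskip
We first prove \eqref{Eqn_D} for $\gamma_0$. Let $b:=27M/286<0.0733$.
From $1-\cos\theta\le\theta^2/2-\theta^4/24+\theta^6/720$, we get
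\begin{equation}
\label{Eqn_Taylor}
    \frac{g_1(x)}b\le x^2-\frac{x^4}4+\frac{21x^6}{680}\;,\qquad
    \frac{g_2(x)}b\le\frac{10x^2}3-\frac{x^4}2+\frac{3x^6}{68}\;.
\end{equation}
As a function of $x^2$, $g_2$ is Lipschitz with constant $10b/3$.

Parametrize $\gamma_0$ over $[-1,1]$ with constant speed, and let
$\langle\cdot\rangle$ denote the mean over this interval. Let $L_0$ be
the length of $\gamma_0$, $\sigma_0:=L_0^2/4-h^2$ and
$v:=\langle\dot x^2\rangle$. Then $x(\pm1)=\pm q$ and
\[
    \langle\dot y\rangle=h\;,\qquad
    \langle(\dot y-h)^2\rangle=\sigma_0-v\;,\qquad
    R:=\max|x|\le\langle|\dot x|\rangle\le\sqrt v\;.
\]
We need the two inequalities
\begin{equation}
\label{Eqn_Poincare}
    P:=q^2+\frac{10}3\langle x^2\rangle\le\frac94\,v
    \qquad\text{and}\qquad
    \langle x^4\rangle\le0.254\,v^2\;.
\end{equation}
For the first, let $\omega:=\sqrt{40/27}<\pi/2$. Among the functions with
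boundary values $\pm q$, the form $\langle\dot x^2-\omega^2x^2\rangle$ is
minimized by $u\mapsto q\sin\omega u/\sin\omega$. The minimum is
$q^2\omega\cot\omega$, and $\omega\cot\omega=0.449\ldots>4/9$. For the
second, we may assume that $v>0$. The function $|x|$ has equal values at
$\pm1$ and assumes both $0$ and $R$. Hence
\[
    \bigl\langle|\dot x|\sqrt{R^4-x^4}\bigr\rangle\ge\beta R^3\;,
    \quad\text{where}\quad
    \beta:=\int_0^1\sqrt{1-u^4}\,du=\frac{\Gamma(1/4)^2}{6\sqrt{2\pi}}>0.874\;.
\]
The Cauchy--Schwarz inequality gives
$\langle x^4\rangle\le R^4-\beta^2R^6/v\le4v^2/(27\beta^4)$, as required.

Next, the Lipschitz bound for $g_2$ yields
\begin{align*}
    \frac1{2h}\int_{\gamma_0}g_2\,dy-\langle g_2\rangle
    &=\frac1h\bigl\langle(g_2-\langle g_2\rangle)(\dot y-h)\bigr\rangle\\
    &\le\frac{40b}9\sqrt{\bigl(\langle x^4\rangle-\langle x^2\rangle^2\bigr)(\sigma_0-v)}\\
    &\le\frac{9b}4(\sigma_0-v)+2.2\,b\,\bigl(\langle x^4\rangle-\langle x^2\rangle^2\bigr)\;.
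\end{align*}
We combine this with \eqref{Eqn_Taylor}, using $q^6\le v^3$ and
$\langle x^6\rangle\le0.254\,v^3$, to obtain
\[
    \frac{D(\gamma_0)}b\le\frac94(\sigma_0-v)+P
    -\Bigl(\frac{q^4}4+2.2\langle x^2\rangle^2\Bigr)
    +1.7\langle x^4\rangle+0.0421\,v^3\;.
\]
The large bracket is at least $P^2/(4+100/19.8)\ge0.087P^2$. The function
$P-0.087P^2$ increases on $[0,5.7]$, and $P\le9v/4<5.7$. Hence
$P-0.087P^2\le\frac94v-0.44\,v^2$, while
$1.7\langle x^4\rangle\le0.432\,v^2$. Therefore
\[
    D(\gamma_0)\le b\,\Bigl(\frac94\sigma_0+0.0421\,\sigma_0^3\Bigr)
    \le0.165\,\sigma_0+0.0031\,\sigma_0^3\;.
\]

\medskip
Any other arc $\gamma'$ of $\gamma$ has both endpoints on the same
boundary line, so $\int_{\gamma'}dy=0$. Let $l$ be its length and $x_*$
the real part of its midpoint with respect to arc length. On each half of
$\gamma'$, Wirtinger's inequality gives
\[
    \int|x-x_*|\,|dy|\le\frac l\pi\,\|\dot x\|_2\|\dot y\|_2\le\frac{l^2}{4\pi}\;.
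\]
From the definitions, $|g_1'|\le3/(10\pi)$ and $|g_2'|\le3/(2\pi)$. Thus
$|D(\gamma')|\le0.048\,l+0.051\,l^2$. These arcs have total length
$L_1=L-L_0<2.1$, and $L_0\ge3/2$. So their total contribution is at most
\[
    0.048\,L_1+0.051\,L_1^2\le0.04\,(3L_1+L_1^2)\le0.16\,(\sigma-\sigma_0)\;.
\]
This proves \eqref{Eqn_D}.
\end{proof}

\section{Counterexamples up to the Threshold}
\label{Sec_Examples}
In this section, we prove Theorem \ref{Thm_Main}(3). We start with any
exceptional function $\psi\in\U_{h_1}$ with $h_1>0.698$, and construct an
example for a given $h\in(0,h_1]$. By Lemma \ref{Lem_Dichotomy}, we may
take $h_1=H$.

The idea is to read \eqref{Eqn_Basic} as the definition of a model for
$f$, and to approximate this model by an entire function. The use of
approximation to produce Baker domains goes back to Eremenko and Lyubich
\cite{EL}. We say that a statement holds {\em on ends} if, for every
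$h'<h$, it holds on some right end of $S_{h'}$; constants may depend on
$h'$.

\begin{lemma}[Model]
\label{Lem_Model}
The function $\Psi(w):=\psi(w+\log w)$ is univalent on ends. Moreover,
$\Psi$, $\Psi'$ and $F:=\exp(-\int Q_\Psi\,dw)$ tend to $\infty$ as
$x\to+\infty$, uniformly on ends.
\end{lemma}
\begin{proof}
The map $\ell(w):=w+\log w$ is univalent in the right half-plane, since
$\Re\ell'>0$ there, and $\Im\ell(w)-y\to0$ on ends. This proves the first
claim. By Koebe's theorems, $|Q_\Psi|$ is bounded above and below on ends.

Apply \eqref{Eqn_J} to $\psi$ with the half-width $2/3$. For every
sequence $X_n\to\infty$ and a suitable subsequence, it gives
\[
    0\ge J\ge\frac{3\pi/4}{\sinh(3\pi/4)}
    -\int_\pi^\infty\frac{2\,d\xi}{\sinh(4\xi/3)}-\frac\alpha2>0.4-\frac\alpha2\;.
\]
Hence $\psi'(x)\to\infty$ as $x\to+\infty$. By the distortion theorem and
the one quarter theorem, $\psi'$ and $\psi$ tend to $\infty$ uniformly on
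ends, and so do $\Psi'$ and $\Psi$.

To treat $F$, we use a classical consequence of the Goluzin inequalities
\cite[Chapter 3]{Pommerenke}: if $g$ is univalent in the unit disk, then
\[
    \left|\log\frac{z^2g'(0)g'(z)}{(g(z)-g(0))^2}\right|\le\log\frac1{1-|z|^2}\;.
\]
Let $u\in\R$ and $1\le\tau\le1.1$. We take
$g(z)=\psi(u+\frac{4h_1}\pi\operatorname{artanh}z)$ and
$z=\tanh\frac{\pi\tau}{4h_1}$. The right hand side is then
$2\log\cosh\frac{\pi\tau}{4h_1}<1.3<\pi/2$. So there is $c>0$,
independent of $u$ and $\tau$, such that
\[
    \frac\partial{\partial\tau}\Re\frac{\psi'(u)}{\psi(u+\tau)-\psi(u)}
    =-\Re\frac{\psi'(u)\psi'(u+\tau)}{(\psi(u+\tau)-\psi(u))^2}\le-c\;.
\]
Since $\ell(x+1)-\ell(x)=1+\log(1+1/x)$, we obtain for $x\ge10$
\[
    \Re Q_\Psi(x)\le\ell'(x)\Re Q_\psi(\ell(x))-c\log(1+1/x)\;.
\]
As $\psi$ is exceptional, $\Re\int_{10}^XQ_\Psi\,dx\to-\infty$. Since
$Q_\Psi$ is bounded on ends, $F\to\infty$ there.
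\end{proof}

Let $E:=\{x\ge x_0,\ |y|\le\eta(x)\}$, where $x_0$ is large and the
continuous function $\eta>0$ increases to $h$. If $\eta$ increases slowly
enough, then $\Psi$ is univalent in a neighborhood of $E$, and $\Psi$ and
$F$ tend to $\infty$ in $E$. Set $Y:=\Psi(E)$. Then $Y\cup\{\infty\}$ is
a closed Jordan region in $\Cc$. Choose a set $Z\subset\C\sm Y$ without
finite accumulation points such that every point of $\partial Y$ lies
within distance $1$ of $Z$. Roots at the points of $Z$ will keep the
virtual immediate basin from becoming too wide.

\begin{lemma}[Approximation]
\label{Lem_Approx}
There is an entire function $f$ without finite asymptotic values that
vanishes on $Z$ and satisfies $f\circ\Psi=F\cdot\exp(O(e^{-x}))$ on $E$.
\end{lemma}
\begin{proof}
We use Arakelian's theorem \cite[Chapter IV]{Gaier}: let $X\subset\C$ be
closed, with $\Cc\sm X$ connected and locally connected at $\infty$. Then
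every function that is continuous on $X$ and holomorphic in its interior
is a uniform limit on $X$ of entire functions.

Choose an entire function $u_0$ with $|u_0+\Psi^{-1}|<1$ on $Y$, and an
entire function $\Pi$ whose set of roots is $Z$. Let $g$ be a logarithm of
$(F\circ\Psi^{-1})/\Pi$ on $Y$, and let $u_1$ be entire with
$|u_1-ge^{-u_0}|<1$ on $Y$. Then $f_0:=\Pi\exp(u_1e^{u_0})$ has all the
required properties, except that it may have finite asymptotic values. We
remove these by inserting further factors.

By the Schoenflies theorem, $\Psi|_E$ extends to a homeomorphism
$\tilde\Psi$ of $\C$. Fix a large $r_0$ and set, for $n\ge1$,
\[
    D_n:=\tilde\Psi(\{|w|\le r_0+2n\})\;,\qquad
    B_n:=\tilde\Psi(\{1\le|w|-r_0-2n\le2\})\;.
\]
We will define $f_n:=f_{n-1}\cdot(1+P_n^{k_n})$, where $k_n\ge n+2$ and
$P_n$ is entire with
\begin{equation}
\label{Eqn_P}
    |P_n|\le\tfrac12\text{ on }D_n\quad\text{and}\quad
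    |P_n\circ\Psi|\le\tfrac12e^{-x}\text{ on }E\;.
\end{equation}
Then $f_n$ converges to an entire function $f$ that vanishes on $Z$ and
has the required asymptotics on $E$. Moreover, $|f|\ge|f_n|/2$ on
$B_n\subset D_{n+1}$, and $m_n:=\frac14\min_{B_n\cap Y}|f_{n-1}|$ tends
to $\infty$.

Given $f_{n-1}$, remove a thin neighborhood of $Y$ from the annulus $B_n$.
This leaves a closed Jordan region $K\subset B_n\sm Y$ such that
$|f_{n-1}|>2m_n$ on $\ol{B_n\sm K}$. Arakelian's theorem applies to
$Y\cup D_n\cup K$. Approximate $u_0-C$ on $Y\cup D_n$, where $C$ is a
large constant, and the constant $2$ on $K$. Exponentiating, we find a
non-constant $P_n$ that satisfies \eqref{Eqn_P} and $|P_n|\ge2$ on $K$.

We claim that the components of the compact set
\[
    \Lambda_k:=\{z\in B_n:|f_{n-1}(z)(1+P_n(z)^k)|\le m_n\}
\]
become uniformly small as $k\to\infty$. The set $\Lambda_k\cap K$ shrinks
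to the finitely many roots of $f_{n-1}$ in $K$, and these lie outside
$\ol{B_n\sm K}$. This settles the components that meet $K$. Any other
component is mapped by $P_n$ into a component of
$\{z:|1+z^k|\le\frac12\}$, which has diameter $O(1/k)$. Since $P_n$ is
not constant on any non-degenerate continuum, the claim follows by
compactness.

Choose $k_n$ so large that no component of $\Lambda_{k_n}$ joins the two
boundary curves of $B_n$. A path to $\infty$ crosses $B_n$ for all large
$n$, so it contains a point of $B_n$ at which $|f|\ge m_n/2$. Hence $f$ is
unbounded on every such path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}(3)]
Let $f$ be as in Lemma \ref{Lem_Approx}. It has infinitely many roots, so
$N_f$ is transcendental. By Cauchy's estimates,
$(\log f\circ\Psi)'=-Q_\Psi+O(e^{-x})$ on ends. Since $|Q_\Psi|$ is
bounded below,
\[
    N_f(\Psi(w))=\Psi(w)+\frac{\Psi'(w)}{Q_\Psi(w)+O(e^{-x})}
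    =\Psi(w+1)+O(e^{-x})\,\Psi'(w)\;.
\]
By Koebe's theorems, $N_f\circ\Psi=\Psi\circ\Theta$ on ends, where
$\Theta(w)=w+1+O(e^{-x})$. The errors are summable along orbits. So on
ends, all iterates of $\Theta$ are defined, and
\[
    \Phi(w):=\lim_{n\to\infty}\bigl(\Theta^{\circ n}(w)-n\bigr)=w+O(e^{-x})
\]
exists, takes values in $S_h$ and satisfies $\Phi\circ\Theta=\Phi+1$. It
is univalent on ends because $\Phi'\to1$.

For each $h'<h$, fix a right end of $S_{h'}$ on which all this holds, and
let $W$ be the union of their images under $\Psi$. This is a domain on
which $N_f^{\circ n}\to\infty$, and it meets its image under $N_f$. So it
lies in an invariant Baker domain $V$. By \cite{BFJK}, $V$ is simply
connected and hence a virtual immediate basin. Note that
$V\cap Z=\emptyset$.

We show next that every orbit in $V$ enters $W$. Let
$A_n(z):=(z-\Psi(n))/\Psi'(n)$. The interiors of the sets $E-n$ increase
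to $S_h$. Along a subsequence, the maps $\Psi_n(w):=A_n(\Psi(w+n))$
converge to some $\Psi_\infty\in\U_h$. By Carath\'eodory's kernel theorem,
every boundary point of $\Psi_\infty(S_h)$ is a limit of points of
$A_n(\partial Y)$. Since $\Psi'(n)\to\infty$, it is also a limit of
points of $A_n(Z)$, and these lie outside $A_n(V)$. On the other hand,
every compact subset of $\Psi_\infty(S_h)$ lies in $A_n(V)$ for large $n$.
So the simply connected domains $A_n(V)$ converge to the kernel
$\Psi_\infty(S_h)$, and their normalized Riemann maps converge.

Now let $z\in V$. An orbit that starts in $W$ stays at bounded hyperbolic
distance in $V$ from the sequence $\Psi(n)$. By the Schwarz--Pick lemma,
so does the orbit of $z$. For large $n$ in our subsequence, the points
$A_n(N_f^{\circ n}(z))$ therefore lie in a fixed compact subset of
$\Psi_\infty(S_h)$. Thus $N_f^{\circ n}(z)=\Psi(w_n+n)$ with $w_n$ in a
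compact subset of $S_h$, and this point belongs to $W$ when $n$ is large.

It follows that $\Phi\circ\Psi^{-1}$ extends to a holomorphic map
$\phi_0:V\to S_h$ with $\phi_0\circ N_f=\phi_0+1$. Since $\Phi$ is
univalent and asymptotic to the identity on ends, $\phi_0$ induces a
bijection from the set of grand orbits of $N_f|_V$ onto $S_h/\Z$.
Likewise, the map $\phi$ of Theorem \ref{Thm_Cowen} induces a bijection
from this set onto $\Omega/\Z$. The resulting bijection
$S_h/\Z\to\Omega/\Z$ is locally of the form $\phi\circ\phi_0^{-1}$, hence
conformal. Comparing moduli, we find that $\Omega=S_h$.
\end{proof}

\remark In these examples, $f\to\infty$ along every orbit in $V$. Unlike
the construction in \cite{BDL}, ours gives no control on the order of $f$.

\section{Asymptotically Linear Basins}
\label{Sec_Linear}
We call a virtual immediate basin $V$ {\em asymptotically linear} if there
is $\lambda\in\C\sm\{1\}$ such that
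$N_f^{\circ(n+1)}(z)/N_f^{\circ n}(z)\to\lambda$ for all $z\in V$. In this
class, the threshold is the number $H_0$ defined in \eqref{Eqn_H0}.

\begin{theorem}[Explicit Threshold]
If $V$ is asymptotically linear and hyperbolic with constant $h>H_0$, then
the conclusions of Theorem \ref{Thm_Main}(1) hold. For $h\le H_0$, the
basin in Theorem \ref{Thm_Main}(3) can be chosen asymptotically linear.
\end{theorem}
\begin{proof}
Let $H_0<h'<h$ and $\psi=(\phi|_A)^{-1}$. As $\psi$ has at most one root,
$\chi:=\log\psi$ is defined on a right end of $S_{h'}$, and $\chi'$ is
bounded there by Koebe's one quarter theorem. By Vitali's theorem,
$\psi(w+1)/\psi(w)\to\lambda$ uniformly as $x\to+\infty$. So
$\chi(w+1)-\chi(w)$ tends to a logarithm $a\ne0$ of $\lambda$, and
$\chi(w)=ax+o(x)$. Since orbits tend to $\infty$, we have $\Re a\ge0$.

The map $\chi$ is injective modulo $2\pi i$. The image of
$[x_0,X]\times(-h',h')$ therefore has area at most $2\pi X\Re a+o(X)$. By
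the Cauchy--Schwarz inequality, this area is at least $2h'|a|^2X-o(X)$.
Hence $\pi\Re(1/a)\ge h'>H_0$, so that $\Re\frac a{e^a-1}>0$. Since
$Q_\psi=\chi'/(\lambda-1)+o(1)$, equation \eqref{Eqn_Basic} gives
\[
    \log|f(\psi(x))|=-x\,\Re\frac a{e^a-1}+o(x)\;,
\]
and we conclude as in Section \ref{Sec_Above}.

For the second statement, carry out the construction of Section
\ref{Sec_Examples} with $h_1=H_0$ and $\psi(w)=e^{aw}$, where $a$ realizes
the maximum in \eqref{Eqn_H0}. Then $\Psi(w)=w^ae^{aw}$, so
$\Psi(\Theta(w))/\Psi(w)\to e^a\ne1$ on ends. Since every orbit in $V$
enters $W$, the basin is asymptotically linear.
\end{proof}

\begin{thebibliography}{BFJK}

\bibitem[BFJK]{BFJK}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, {\em On the
connectivity of the Julia sets of meromorphic functions}, Invent. Math.
{\bf 198} (2014), 591--636.

\bibitem[BDL]{BDL}
W.~Bergweiler, D.~Drasin and J.~K.~Langley, {\em Baker domains for
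Newton's method}, Ann. Inst. Fourier {\bf 57} (2007), 803--814.

\bibitem[BR]{BR}
X.~Buff and J.~R\"uckert, {\em Virtual immediate basins of Newton maps and
asymptotic values}, Int. Math. Res. Not. (2006); arXiv:math/0601644.

\bibitem[C]{Cowen}
C.~C.~Cowen, {\em Iteration and the solution of functional equations for
functions analytic in the unit disk}, Trans. Amer. Math. Soc. {\bf 265}
(1981), 69--95.

\bibitem[EL]{EL}
A.~Eremenko and M.~Lyubich, {\em Examples of entire functions with
pathological dynamics}, J. London Math. Soc. (2) {\bf 36} (1987),
458--468.

\bibitem[G]{Gaier}
D.~Gaier, {\em Lectures on Complex Approximation}, Birkh\"auser, Boston,
1987.

\bibitem[MS]{MS}
S.~Mayer and D.~Schleicher, {\em Immediate and virtual basins of Newton's
method for entire functions}, Ann. Inst. Fourier {\bf 56} (2006),
325--336.

\bibitem[P]{Pommerenke}
Ch.~Pommerenke, {\em Univalent Functions}, Vandenhoeck \& Ruprecht,
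G\"ottingen, 1975.

\bibitem[ST]{SaffTotik}
E.~B.~Saff and V.~Totik, {\em Logarithmic Potentials with External
Fields}, Springer, Berlin, 1997.

\end{thebibliography}

\end{document}
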